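\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ms}{\ \mathrm{m/s^2}}
\newcommand{\ME}{M_\oplus}

\begin{document}

\title{After the Pioneer Anomaly:\\
The Limits, their Cause, and a Null Test}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Pioneer anomaly is now attributed to thermal recoil. It remains to ask how small a constant sunward acceleration could be detected between 20 and 100 AU. The best forecasts for an escaping probe are near $10^{-14}\ms$. We show that one polar probe cannot do better than $1.9\times10^{-14}\ms$ if unseen matter is constrained only in its total mass and its distance. We then give a test that passes this limit. Twelve drag-free probes coast at the vertices of an expanding icosahedron and range to one another. An explicit combination of the ranges rejects outside masses, however they move, even though the solar tide distorts the figure. With the range noise and disturbance level of the best single-probe study, and stated tolerances on the formation, the error is at most $1.5\times10^{-15}\ms$ at 95\% confidence. The sensitivity to a Yukawa force of range 100 AU is ten times better than in that study. These are derived design bounds, not measurements.
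\end{abstract}

\section{The Limits}

\subsection{The anomaly and the tests proposed for it}

Doppler tracking of Pioneer 10 and 11 between 20 and 70 AU showed an unmodeled sunward acceleration $a_P=(8.74\pm1.33)\times10^{-10}\ms$ \cite{anderson}. Nieto, Turyshev, and Anderson \cite{nta,nt} drew up a mission to test it, with an accuracy goal of $10^{-12}\ms$. Their fore/aft symmetric craft was to hold the heat systematic to $3\times10^{-12}\ms$. They also discussed a free test mass tracked from a nearby craft.

Thermal models have since accounted for the effect \cite{rievers,francisco,thermal}. The model of Ref.~\cite{thermal} has an uncertainty of 26\% of $a_P$, so it leaves room for a residual of about $2\times10^{-10}\ms$. Planetary ranging is much tighter, at about $10^{-15}\ms$ for Mars and $10^{-14}\ms$ for Saturn \cite{iorio}. However, those limits do not apply to a force that sets in beyond Saturn.

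Direct tests have improved on paper. An accelerometer with bias rejection would reach $10^{-12}\ms$ \cite{gap}. Penanen and Chui \cite{chui} estimated $10^{-14}\ms$ for laser-ranged test masses, counting only ranging and non-gravitational errors. The strongest forecast we know of that includes unseen matter is by Buscaino, DeBra, Graham, Gratta, and Wiser \cite{bus}. They send a spinning drag-free probe towards the ecliptic pole and fit the Kuiper belt with three parameters. For a potential $-\alpha GM_\odot e^{-r/\lambda}/r$ with $\lambda=100$ AU they reach $|\alpha|\simeq10^{-7}$ at $2\sigma$. This corresponds to a few times $10^{-14}\ms$.

Another approach is to measure $\nabla\cdot g$, which vanishes in empty space for any Newtonian source. The idea is due to Paik \cite{paik}. Turyshev, Chiow, and Yu \cite{tetra} developed it for a tetrahedron of spacecraft about $10^3$ km across, including the corrections for rotation. Their goal of $10^{-24}$ s$^{-2}$ is equivalent to a constant acceleration of $1.5\times10^{-12}\ms$ at 20 AU. Toth \cite{toth} has simulated such formations farther from the Sun and finds that they gain sensitivity there. As we show below, a steady disturbance of the probes removes that advantage.

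We take the divergence test from these works and the probe and polar trajectory from Ref.~\cite{bus}. What is new is a combination of ranges that stays null for a distorted formation many AU across, a worst-case bound on the Newtonian signal that survives, and the resulting accuracy.

\section{The Cause of the Limits}

\subsection{What one probe can tell us}
\label{one}

Consider an experiment at height $r$ on the Sun's ecliptic polar axis, with $20\le r\le100$ AU. For a mass at distance $d$ from the experiment, put $f=\max(1,r/d)$. We assume that at each moment the mass missing from the force model, of either sign, consists of
\begin{enumerate}
\item[(i)] bodies with $d\ge r/2$ and $\sum|m|f^7\le M_*=0.1\,\ME$;
\item[(ii)] up to $10\,\ME$ more, anywhere beyond 300 AU from the Sun;
\item[(iii)] a uniform medium of density at most $2\times10^{-21}$ kg/m$^3$.
\end{enumerate}
Nothing else is assumed about where the bodies are or how they move.

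Item (i) is meant for the Kuiper belt, whose mass is put at $0.02$--$0.06\,\ME$ \cite{pitjeva,diruscio}. A body at northern latitude $\beta$ has $d\ge r\cos\beta$. Its weight $f^7$ is thus at most 1.3 at $15^\circ$ and 2.8 at $30^\circ$, and it is 1 in or south of the ecliptic. Item (ii) allows for a distant planet or the Oort cloud, and (iii) for gas and galactic dark matter.

We also allow each probe an unmodeled non-gravitational acceleration of up to
\begin{equation}
b=4\times10^{-17}\ms .
\end{equation}
This is the design level for steady forces in Ref.~\cite{bus}.

Now place in the ecliptic a uniform disk of surface density $\Sigma$ and radius $R_d$, with a ring of mass $2\pi\Sigma R_d^2$ on its rim. Put $a_0=2\pi G\Sigma$. The Sun feels no force, and the sunward pull on the axis is
\begin{equation}
a_0\left[1-\frac{r}{(r^2+R_d^2)^{1/2}}+\frac{rR_d^2}{(r^2+R_d^2)^{3/2}}\right]
=a_0\left[1-\frac{r^3}{(r^2+R_d^2)^{3/2}}\right].
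\end{equation}
Take $a_0=3.9\times10^{-14}\ms$ and $R_d=1000$ AU. The mass inside 300 AU is $0.099\,\ME$ and the total is $3.3\,\ME$, so (i) and (ii) hold. Out to 100 AU the pull differs from $a_0$ by less than $10^{-3}a_0<b$.

The disk, with an allowed disturbance, therefore produces exactly the trajectory that an anomaly $a_0$ produces alone. An error bar that is valid in both cases has half-width at least
\begin{equation}
a_0/2>1.9\times10^{-14}\ms .
\label{floor}
\end{equation}
This holds even with perfect tracking. To pass it, one must assume more about the unseen matter or place probes off the axis.

\subsection{Lessons for the design of a formation}
\label{lessons}

A constant sunward acceleration $a$ has divergence $-2a/r$. Suppose we estimate the divergence by $\sum k_i\cdot\ddot x_i$. Here the $k_i$ are vector weights, and the probes have offsets $\xi_i$ from a center, with $|\xi_i|\le L$.

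{\bf Size:}
The estimate must return 3 for the field $g=\xi$. Hence $\sum k_i\cdot\xi_i=3$ and $\sum|k_i|\ge3/L$. Disturbances can then shift the inferred $a$ by at least
\begin{equation}
\frac{3b}{2\kappa},\qquad \kappa=L/r .
\label{gain}
\end{equation}
For $L=10^3$ km at 30 AU this is $2.7\times10^{-10}\ms$. To reach $10^{-15}\ms$ the formation must span several AU, and then the higher multipoles of the unseen matter become important.

{\bf Number of probes:}
The minimum (\ref{gain}) is attained only if $\xi_i=Ln_i$ and $k_i=3\mu_in_i/L$, with unit vectors $n_i$, $\mu_i>0$, and $\sum\mu_i=1$. Suppose that this estimate also rejects all harmonic potentials through degree 5. Then the $\mu$-average of any polynomial of degree at most 5 equals its average over the sphere.

Following Delsarte, Goethals, and Seidel \cite{dgs}, apply this to $(1+z)(z^2-\frac15)^2$ with $z=n\cdot n_j$. This function is nonnegative, has mean $8/75$, and equals $32/25$ at $n_j$. So $\mu_j\le1/12$, and such an estimate needs at least twelve probes.

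{\bf Shape:}
Twelve are enough. Let $n_i$ be the vertices of a regular icosahedron, and let $\av{\cdot}$ be the mean over them. For a unit vector $y$ put $S_l(y)=\av{P_l(n_i\cdot y)}$. The vertices come in opposite pairs, so $S_l=0$ for odd $l$.

The products $n_i\cdot n_j$ are $\pm1$ and $\pm1/\sqrt5$. For even $l$, the addition theorem then gives $[1+5P_l(1/\sqrt5)]/[6(2l+1)]$ for the spherical mean of $S_l^2$. Since $P_l(1/\sqrt5)=-1/5$ for $l=2,4,8$, these $S_l$ vanish too.

For $l=6$ put $z_i=(n_i\cdot y)^2$. Then $\av z=\frac13$, $\av{z^2}=\frac15$, and $S_6=\frac{231}{16}(\av{z^3}-\frac17)$. Averaging $z(z-\frac35)^2\ge0$ and $(1-z)(z-\frac15)^2\ge0$ gives $\frac3{25}\le\av{z^3}\le\frac{13}{75}$. Thus
\begin{equation}
S_l=0\quad(l=1,\dots,5,\,7,8,9),\qquad |S_6|\le\tfrac{11}{25}.
\label{design}
\end{equation}

{\bf To summarize:}
Size must be traded against multipole error. A mass $m$ at distance $r$ in the direction of a vertex mimics, to leading order, an acceleration $\frac32lS_l\kappa^{l-2}Gm/r^2$. The first nonzero $S_l$ is $S_3=5/9$ for a tetrahedron, $S_4=7/12$ for an octahedron, and $S_6=11/25$ for an icosahedron. Take $Gm/r^2=6.2\times10^{-13}\ms$, the mean value for $M_*$ in the mission below. Adding (\ref{gain}) and minimizing over $\kappa$ gives $1.9\times10^{-14}$, $3.8\times10^{-15}$, and $8.3\times10^{-16}\ms$, respectively. We therefore choose the icosahedron, for which the best $\kappa$ is near 0.1.

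\section{A Null Test}

\subsection{Mission objectives and requirements}
\label{req}

The objectives are

{\bf (1)} to measure a constant sunward acceleration between 20 and 100 AU to
\begin{equation}
1.5\times10^{-15}\ms=1.5\times10^{-13}\ \mathrm{cm/s^2}
\label{result}
\end{equation}
at 95\% confidence, for every mass distribution that obeys (i)--(iii);

{\bf (2)} to do so with no trajectory corrections during the measurement.

The center of the formation moves up the polar axis at a mean speed $v=10$ AU/yr, so the measurement lasts $T=8$ yr. We set $\kappa=0.1$. We shall derive (\ref{result}) from four requirements. The symbols in the last two are defined in Sec.~\ref{concept}.

{\bf Disturbances:}
Averaged over the spin of its housing, the unmodeled non-gravitational acceleration of each test mass along its weight vector is at most $b$. It may vary in time and be correlated among the probes.

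{\bf Ranging:}
Each of the 30 edges is measured every $2\times10^6$ s with an independent Gaussian error $\sigma=1$ m. This is the noise and cadence assumed for the Earth link in Ref.~\cite{bus}. Any slow error in the mean of the 30 ranges stays within $\Delta=2$ cm of a linear function of time.\footnote{Ranges are referred to the test masses, so the motion of any relay craft cancels as in the two-step method \cite{nta,chui}. We take the standard light-time and relativistic corrections as applied.}

{\bf Shape:}
$\|E\|\le\epsilon=5\times10^{-3}$ and $|e_i|\le\eta=6\times10^{-4}$.

{\bf Rotation:}
$|\omega|$ and $|j|$ are at most $\omega_0=10^{-14}$ s$^{-1}$, and $\omega$ is known to $\delta\omega=4\times10^{-16}$ s$^{-1}$.

\subsection{Icosahedral formation concept}
\label{concept}

The solar tide distorts the figure by about half a percent. With fixed weights $n_i$, a similar fraction of the belt's tide would pass into the result. We avoid this by letting the weights follow the measured shape.

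Let $x_i$ be the heliocentric positions, and put $c=\av{x_i}$, $r=|c|$, and $L=\kappa r$. Take the polar decomposition $3\av{(x_i-c)n_i^T}=LR(1+E)$, with $R$ a rotation and $E$ symmetric. Define $u_i$ and $e_i$ by
\begin{equation}
x_i-c=LRu_i,\qquad u_i=(1+E)n_i+e_i .
\end{equation}
Thus $E$ is the uniform strain and the $e_i$ are the remaining distortion. Because $\av{n_i}=0$ and $\av{n_in_i^T}=\frac13$, we have $\av{e_i}=0$ and $\av{e_in_i^T}=0$.

A convex polyhedron with triangular faces is infinitesimally rigid \cite{dehn}. Near the regular figure the 30 ranges therefore determine the body-frame positions $Y_i=Lu_i$.

The weights and the observable are
\begin{equation}
w_i=(1+E)^{-1}n_i-2e_i,\qquad D=\frac3L\av{Rw_i\cdot\ddot x_i}.
\label{D}
\end{equation}
The factor $(1+E)^{-1}$ preserves Gauss's law under strain. The term $-2e_i$ will cancel the coupling of $e_i$ to the octupole field. From the relations above,
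\begin{equation}
\av{w_i}=0,\qquad \av{u_iw_i^T}=\tfrac13-2\av{e_ie_i^T}.
\label{moments}
\end{equation}
The first equation removes any common acceleration, including that of the Sun.

To express $D$ through the data, let $\omega$ be the angular velocity of $R$ in the body frame. Then
\[
R^T(\ddot x_i-\ddot c)=\ddot Y_i+2\omega\times\dot Y_i+\dot\omega\times Y_i+\omega\times(\omega\times Y_i).
\]
The matrix in (\ref{moments}) is symmetric, so $\av{Y_i\times w_i}=0$ and $\dot\omega$ drops out. The same matrix gives the centrifugal term. We obtain, exactly,
\begin{equation}
D=\frac3L\av{w_i\cdot\ddot Y_i}+2\omega\cdot j-2|\omega|^2+6\av{|\omega\times e_i|^2},
\qquad j=\frac3L\av{\dot Y_i\times w_i}.
\label{kin}
\end{equation}
Tracking from Earth supplies $r$ and $\omega$. The rest comes from the 30 ranges.

Let $D_{\rm mod}$ be (\ref{D}) evaluated with the modeled accelerations. Our estimate of the anomaly is
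\begin{equation}
\hat a=-\frac12\int_{r_1}^{r_2}W\,r\,(D-D_{\rm mod})\,dr,\qquad
W=\frac{30(r-r_1)^2(r_2-r)^2}{(r_2-r_1)^5},
\label{est}
\end{equation}
with $r_1=20$ AU and $r_2=100$ AU. Direct integration gives
\begin{equation}
\int W\,dr=1,\qquad \bar r=\int Wr\,dr=60\ \mathrm{AU},\qquad
\int\frac{W}{r^2}\,dr=3.492\times10^{-4}\ \mathrm{AU}^{-2}.
\label{W}
\end{equation}

\subsection{The rejection of unseen matter}
\label{reject}

The potential of a mass $m$ at distance $d$ from $c$, in the body-frame direction $y$, is $-Gm\sum_l p_l(\xi)/d^{l+1}$. Here $p_l(\xi)=|\xi|^lP_l(y\cdot\xi/|\xi|)$. Its contribution to $D$ is
\begin{equation}
D_m=\frac{3Gm}{d^3}\sum_{l\ge1}Q[p_l]\left(\frac Ld\right)^{l-2},
\qquad Q[p]=\av{w_i\cdot\nabla p(u_i)} .
\label{series}
\end{equation}
This holds at each instant, so the motion of the mass plays no role. We need bounds $|Q[p_l]|\le q_l$.

We use Banach's theorem \cite{banach}: if a homogeneous polynomial $p$ of degree $l$ has $|p|\le1$ on the Euclidean unit sphere, its symmetric $l$-linear form obeys $|p(v_1,\dots,v_l)|\le|v_1|\cdots|v_l|$.

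Write $w\cdot\nabla p(u)=l\,p(w,u,\dots,u)$ and expand in powers of $E$ and $e_i$. Each term is bounded by the matching term of $l[(1-\epsilon)^{-1}+2\eta](1+\epsilon+\eta)^{l-1}$. It is therefore bounded by the matching term of
\begin{equation}
B_l(\epsilon,\eta)=l\,(1-\epsilon-\eta)^{-l-1}.
\end{equation}
For $l\ge10$ we simply take $q_l=B_l(\epsilon,\eta)$.

For $l=1$, (\ref{moments}) gives $Q=0$. For $l=2$ it gives $Q=-2\av{e_i\cdot He_i}$, where the Hessian $H$ of $p_2$ is traceless and has norm 2. So $q_2=4\eta^2$. For $3\le l\le9$ we divide the terms into three groups.

{\bf Terms without $e_i$:}
These sum to $\av{n_i\cdot F(n_i)}$, where $F(n)=(1+E)^{-1}(\nabla p_l)((1+E)n)$. For odd $l$ the sum vanishes by parity. For $l=4$ it equals the spherical mean of $n\cdot F$, by (\ref{design}). That mean is zero by Gauss's theorem, since $\nabla\cdot F=\nabla^2p_l=0$. For $l=6$ and 8 the sum is $lS_l$ when $E=0$, so in general it is at most $l|S_l|+B_l(\epsilon,0)-l$ in size. The two bounds are 2.855 and 0.370.

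{\bf Terms linear in $e_i$, without $E$:}
By Euler's identity $(n\cdot\nabla)\nabla p_l=(l-1)\nabla p_l$, these sum to
\[
(l-1)\av{e_i\cdot\nabla p_l(n_i)}-2\av{e_i\cdot\nabla p_l(n_i)} .
\]
This is at most $l(l-3)\eta$ in size. It vanishes for $l=3$, whatever the distortion.

{\bf The remaining terms:}
They total at most $B_l(\epsilon,\eta)-B_l(\epsilon,0)-l(l+1)\eta$. By the mean value theorem this is at most $l(l+1)\eta\,[(1-\epsilon-\eta)^{-l-2}-1]$.

Adding the three groups and rounding up gives Table~\ref{q}.

\begin{table}[h]
\centering
\caption{Bounds on the multipole response of the distorted formation.\label{q}}
\smallskip
\begin{tabular}{c|cccccccc}
\hline\hline
$l$&2&3&4&5&6&7&8&9\\\hline
$q_l$&$1.5\times10^{-6}$&$2.1\times10^{-4}$&0.0029&0.0068&2.87&0.019&0.40&0.036\\
\hline\hline
\end{tabular}
\end{table}

{\bf The Kuiper belt:}
A body of class (i) has $r/d\le f$ and $1\le f\le2$, so $\kappa f\le1/5$. From (\ref{series}),
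\begin{equation}
\frac r2|D_m|\le\frac32\,\frac{G|m|f^7}{r^2}
\left[\sum_{l=2}^{6}q_l\kappa^{l-2}+\kappa^4\sum_{l\ge7}q_l5^{6-l}\right]
<5.3\times10^{-4}\,\frac{G|m|f^7}{r^2}.
\label{leak}
\end{equation}
The first sum is $3.453\times10^{-4}$. The second is below 0.043, because its $l=10$ term is below 0.0171 and later terms fall by a ratio of at most 0.222. Now $GM_*/\mathrm{AU}^2=1.781\times10^{-9}\ms$. By (\ref{W}), all of class (i) shifts $\hat a$ by at most $3.3\times10^{-16}\ms$.

{\bf The Sun and planets:}
An error in the mass of a known body belongs to class (i). An error $\delta$ in its position relative to the formation can be charged to the same class.

As a function of the source position, term $l$ of (\ref{series}) is proportional to $Z(y)/d^{l+1}$, where $Z$ is a spherical harmonic of degree $l$ with $|Z|\le q_l$. Banach's theorem gives $l^2Z^2+|\nabla_SZ|^2\le l^2q_l^2$, with $\nabla_S$ the gradient on the sphere. Hence $Z/d^{l+1}$ has gradient at most $(l+1)q_l/d^{l+2}$. Inserting the factors $l+1$ multiplies the bracket in (\ref{leak}) by less than 7. To first order in $\delta/d$, the error thus counts as a mass $7m\delta/d$.

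Errors of 3 km for the Sun, 100 km for Jupiter and Saturn, and $10^4$ km for Uranus and Neptune together use less than $0.004\,\ME$ of the allowance $M_*$.

{\bf Distant and diffuse matter:}
For class (ii), $d\ge200$ AU and $L/d\le0.05$. The sum in (\ref{series}) is then below $3.9\times10^{-5}$, and the shift in $\hat a$ is at most
\[
\frac32\,\frac{10\,G\ME\,\bar r}{(200\ \mathrm{AU})^3}\,(3.9\times10^{-5})<0.8\times10^{-16}\ms .
\]
A uniform density $\rho$ shifts $\hat a$ by at most $2\pi G\rho\bar r$. For class (iii) this is below $0.1\times10^{-16}\ms$.

\subsection{The response to an anomaly}

A constant sunward acceleration has the potential $a|c+\xi|$. For $l\ge2$ its term of degree $l$ in $\xi$ is $ar^{1-l}\tilde p_l$, where
\[
\tilde p_l=|\xi|^l\,\frac{P_{l-2}-P_l}{2l-1}
\]
and the angle is measured from the sunward direction. Hence $-rD/2=\frac32a\sum_lQ[\tilde p_l]\kappa^{l-2}$.

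The Hessian of $\tilde p_2$ has trace 2 and norm 1. By (\ref{moments}), the $l=2$ term equals $a$ to within a fraction $3\eta^2$. Our bounds $q_3$ and $B_l$ did not require $p$ to be harmonic, and $|\tilde p_l|\le2/(2l-1)$ on the unit sphere. The anomaly therefore contributes $a(1+\zeta)$ to $\hat a$, where
\begin{equation}
|\zeta|\le3\eta^2+\frac35q_3\kappa+3\sum_{l\ge4}\frac{B_l\kappa^{l-2}}{2l-1}<0.02 .
\label{zeta}
\end{equation}
The factor $1+\zeta$ is fixed by the measured geometry and can be divided out.

For a general profile $a(r)$, the response to leading order in $\kappa$ is $\int W(a+\frac12ra')\,dr$. For the Yukawa potential with $\lambda=100$ AU its size is
\begin{equation}
\frac{|\alpha|GM_\odot}{2\lambda^2}\int We^{-r/\lambda}dr
\ge\frac{|\alpha|GM_\odot}{2\lambda^2}\,e^{-\bar r/\lambda}
>1.6\times10^{-7}|\alpha|\ms ,
\label{yuk}
\end{equation}
by the convexity of the exponential.

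\subsection{The error budget}

{\bf Disturbances:}
We have $|w_i|\le(1-\epsilon)^{-1}+2\eta<1.007$. The shift in $\hat a$ is at most $1.007\,(3b/2\kappa)<6.1\times10^{-16}\ms$. This is within 1\% of the minimum (\ref{gain}).

{\bf Rotation:}
The quadratic form in $\omega$ in (\ref{kin}) has norm at most 2. An error $\delta\omega$ thus changes $D$ by at most $2\,\delta\omega(3\omega_0+\delta\omega)$. It changes $\hat a$ by at most $\bar r\,\delta\omega(3\omega_0+\delta\omega)<1.1\times10^{-16}\ms$.

{\bf Ranging:}
Here we work to leading order in the distortion and treat the speed as constant. The corrections are a few percent at most, and we round up to cover them.

Put $s=\av{n_i\cdot Y_i}$. By symmetry, the gradient of the mean edge length with respect to $Y_i$ is the same multiple of $n_i$ at every vertex. The edge of a unit icosahedron is 1.0515, so the mean edge changes by $1.0515\,\delta s$. Let $\phi(t)=vW$. Both $\phi$ and $\dot\phi$ vanish at the ends, and two integrations by parts give
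\[
\delta\hat a=-\frac3{2\kappa}\int\ddot\phi\,\delta s\,dt,\qquad
\int\ddot\phi^2dt=\frac{720}{T^5},\qquad
\int|\ddot\phi|\,dt=\frac{40}{\sqrt3\,T^2}.
\]
Offsets and linear drifts cancel. With $N=126$ epochs, the standard deviation from noise and the bound on the drift are
\[
\frac3{2\kappa}\,\frac{\sigma}{1.0515\sqrt{30}}\,\frac{\sqrt{720/N}}{T^2}=0.98\times10^{-16}\ms,
\]
\[
\frac3{2\kappa}\,\frac{\Delta}{1.0515}\,\frac{40}{\sqrt3\,T^2}=1.03\times10^{-16}\ms .
\]

\begin{table}[h]
\centering
\caption{Error budget. The entries are added linearly.\label{budget}}
\smallskip
\begin{tabular}{lr}
\hline\hline
Source&Bound ($10^{-16}\ms$)\\\hline
a) Non-gravitational disturbances&6.1\\
b) Kuiper belt, and errors for the Sun and planets&3.3\\
c) Mass beyond 300 AU&0.8\\
d) Uniform medium&0.1\\
e) Rotation of the formation&1.1\\
f) Slow range errors&1.1\\
g) Range noise (two standard deviations)&2.1\\\hline
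Total&14.6\\
\hline\hline
\end{tabular}
\end{table}

Table~\ref{budget} collects the terms. Entries a)--f) are worst cases, and g) holds with probability above 95\%. Dividing the total by $1+\zeta>0.98$ gives (\ref{result}).

This error is 13 times smaller than the single-probe limit (\ref{floor}) under the same assumptions on matter and disturbances. It is more than 600 times smaller than the goal of Ref.~\cite{nta}. By (\ref{yuk}) it corresponds to $|\alpha|\simeq10^{-8}$ at $\lambda=100$ AU, against $10^{-7}$ in Ref.~\cite{bus}.

\subsection{Trajectory and control}

We now check that free flight is compatible with the requirements. Align one vertex with the polar axis $\hat z$ and write $x_i-c=\kappa rn_i+\chi_i$. We work to first order in $GM_\odot/(v^2r)\le0.02$. Expanding the solar field and using $\ddot r=-GM_\odot/r^2$,
\[
\ddot\chi_i=\frac{\kappa GM_\odot}{r^2}\,[\,3(\hat z\cdot n_i)\hat z+\nu_i\,],\qquad
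|\nu_i|\le\sum_{l\ge3}l\kappa^{l-2}<0.346 .
\]
The vectors $\nu_i$ are constant, because the undistorted figure grows in proportion to $r$. The solution is
\[
\frac{\chi_i}{L}=-\frac{GM_\odot}{v^2}\,h(r)\,[\,3(\hat z\cdot n_i)\hat z+\nu_i\,],\qquad
h(r)=\frac{\ln r-h_0}{r}-h_1 ,
\]
with $r$ in AU and $GM_\odot/v^2=0.395$ AU. The constants $h_0$ and $h_1$ are set at injection.

Choose $h_0=2.593$ and $h_1=0.02381$. The extremes of $h$ lie at 20, 36.3, and 100 AU, and at each of them $|h|<3.8\times10^{-3}$. The first term in the bracket is a uniform strain. By (\ref{design}), the terms $l=3,4,5$ of $\nu_i$ contribute only to $e_i$, and the rest total less than $7\times10^{-4}$. Hence
\[
\|E\|\le4.5\times10^{-3},\qquad |e_i|\le5.2\times10^{-4}
\]
to this order. Both are at least 10\% inside the tolerances, so no maneuver is needed to hold the shape. The error bound does not rest on this estimate, since $E$, $e_i$, and $j$ are measured in flight.

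The nominal motion has five mirror planes through the polar axis. The axial vectors $\omega$ and $j$ therefore vanish for it. The tolerance $\omega_0$ allows a net rim speed of 3 mm/s at 20 AU and 15 mm/s at 100 AU. The tolerance $\delta\omega$ corresponds to a motion of 1.3 nrad/yr on the sky.

Each nominal $w_i$ lies in a plane that contains the polar axis. The housing can thus spin in a plane containing both $w_i$ and the Sun, as the disturbance analysis of Ref.~\cite{bus} requires. A bias along the spin axis would slowly turn the formation. It can be reversed by the $180^\circ$ flip proposed in Refs.~\cite{nta,nt}.

\subsection{What the test leaves open}

The test measures the sunward anomaly, not all three components of an arbitrary one. It does not respond to a uniform acceleration, and it cannot tell an anomaly from real matter inside the formation. A mean density of $4\times10^{-19}$ kg/m$^3$ along the path would equal (\ref{result}). That is the density of $10^{-3}\,\ME$ spread evenly within 100 AU of the Sun. Assumption (i) thus requires any significant body near the polar axis to be found and modeled.

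The cost is twelve drag-free probes in place of one. Their velocities differ from that of the center by 4.7 km/s, and their links grow to 10.5 AU. We have not designed the launch or the links, and $b$ is a published design level that has not been demonstrated in flight. If the requirements of Sec.~\ref{req} are met, the region where the Pioneers showed their anomaly can be tested to better than $2\times10^{-6}\,a_P$ without a model of the Kuiper belt.

\end{document}
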